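\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\ff}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\oh}{\mathrm o}
\newcommand{\n}{{(n)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stably}{\overset{st}{\rightarrow}}
\newcommand{\convd}{\overset{d}{\rightarrow}}
\newcommand{\cip}{\overset{\p}{\rightarrow}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title[The discretized Lamperti representation]{A short proof of the limit theorem for the discretized Lamperti representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

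\begin{document}

\begin{abstract}
Ivanovs and Th{\o}stesen found the limit law of the error made when the L\'evy process in the Lamperti representation of a strictly positive self-similar Markov process is sampled on a grid.
We give a short and self-contained proof of their theorem, including stable convergence at several times.
The joint limit is obtained from one inequality for an explicit exponential martingale.
In addition, their density assumption is relaxed to a necessary one: the L\'evy process is not compound Poisson with drift.
\end{abstract}
\maketitle

\section{Introduction}
A positive self-similar Markov process (pssMp) with index $1/\alpha>0$ is a positive strong Markov process $X$ for which speeding up time by a factor $c$ amounts to multiplying space by $c^{1/\alpha}$.
Examples include Bessel processes and stable L\'evy processes conditioned to stay positive~\cite{CC}.
Lamperti~\cite{lamperti} showed that a pssMp which starts at $x>0$ and does not hit $0$ has the form
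\begin{equation}\label{eq:lamperti}
X_t=x\exp(\xi_{\tau(tx^{-\alpha})}),\qquad \tau:=I^{-1},\qquad I_t:=\int_0^tY_s\dd s,\qquad Y_t:=\exp(\alpha\xi_t),
\end{equation}
where $\xi$ is a L\'evy process with $\limsup_{t\to\infty}\xi_t=\infty$ a.s. This condition, assumed throughout, ensures that $I_\infty=\infty$.

Sampling $\xi$ at the multiples of $1/n$ turns~\eqref{eq:lamperti} into an approximation $X^\n$ of~$X$.
The main result of Ivanovs and Th{\o}stesen~\cite[Cor.~6]{IT} is a stable limit theorem for the scaled error of $X^\n$ at finitely many times.
The purpose of this note is to prove that result, restated as Theorem~\ref{thm:main}, in a simpler way.

Three quantities contribute to the error at time $t=x^\alpha r$: the Riemann sum error in $I$, the position of $\tau(r)$ within its grid cell, and the path of $\xi$ at distance of order $1/n$ from $\tau(r)$. The difficulty is their joint convergence.
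The proof in~\cite{IT}, the only one we know of, starts from the functional limit theorem of Jacod, Jakubowski and M\'emin~\cite{JJM} for the first quantity and adds the others in stages. It cuts intervals out of the path and reassembles the error process, couples the fractional part with a uniform variable under a conditional law, and reaches several times by an induction with perturbed levels~$r$.

Here the path is never modified. The Riemann sum error is driven by a process with independent increments, whose conditional characteristic function is an explicit martingale. This martingale barely moves near $\tau(r)$, uniformly in~$n$, while the two local quantities are asymptotically independent of the past at any earlier level. Optional sampling then gives the joint limit for any number of times, see~\eqref{eq:key}. The initial value of the same martingale identifies the limit of the Riemann sum error. Thus the proof uses no result from~\cite{IT} or~\cite{JJM}.

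Several ingredients are borrowed. The pathwise reduction in \S\ref{sec:results} follows~\cite[\S3]{IT}, and restarting $\xi$ shortly before $\tau(r)$ is an idea from~\cite[\S4]{IT}. Writing a Riemann sum error as the stochastic integral of a sawtooth function is standard, see~\cite{JJM} and~\cite[Ch.~6]{JP}, as is replacing a test variable by its martingale in proofs of stable convergence~\cite[\S IX.7]{JS}. The uniform limit of fractional parts goes back to~\cite{K37}.

We collect the notation and assumptions in \S\ref{sec:prereq}. In \S\ref{sec:results} the main theorem is deduced from a joint convergence statement, which is proved in \S\ref{sec:proof}. The final \S\ref{sec:comments} is not needed for the proof. It shows that our density assumption fails only for compound Poisson processes with drift, so that the theorem covers the conditioned stable processes which motivated~\cite{IT}.

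\section{Definitions and prerequisites}\label{sec:prereq}
\subsection{Fundamentals}
Spaces of c\`adl\`ag paths carry the $J_1$ topology. We write $V_n\stably V$, with $V$ defined on an extension of $(\Omega,\ff,\p)$, if $\e[Af(V_n)]\to\e[Af(V)]$ for every bounded continuous $f$ and bounded $\ff$-measurable~$A$.
Stable convergence is preserved by adjoining variables that converge in probability, and by maps that are a.s.\ continuous at the limit, see~\cite[\S2.2.1]{JP}.
Our $V_n$ are functions of $\xi$, and our limits are functions of $\xi$ and of variables independent of~$\ff$. Conditioning $A$ on $\xi$, we may therefore take $(\ff_t)$ to be the augmented natural filtration of $\xi$, and $\ff=\ff_\infty$.

We use the dominated convergence theorem for stochastic integrals~\cite[Thm.~I.4.31]{JS} in the following form. Let $\eta$ be a semimartingale, and let the predictable processes $H^p$ tend to $0$ pointwise. Suppose that they are dominated by one locally bounded predictable process and vanish after one finite random time. Then, for uniformly bounded Borel functions~$h_n$,
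\begin{equation}\label{eq:dct}
\int_0^\infty H^p_sh_n(s)\dd\eta_s\cip0\qquad\text{as }p\to\infty,\text{ uniformly in }n.
\end{equation}
The uniformity follows by applying the cited theorem along an arbitrary sequence $n=n(p)$.

\subsection{Approximation}
Write $[y]$ and $\{y\}$ for the integer and fractional parts of~$y$. The scheme of~\cite{IT} is
\[
I^\n_t:=\int_0^tY_{[ns]/n}\dd s,\qquad \tau_n:=(I^\n)^{-1},\qquad X^\n_t:=x\exp(\xi_{[n\tau_n(tx^{-\alpha})]/n}).
\]
Bounded convergence gives $I^\n\to I$ pointwise. Since $I$ is continuous and strictly increasing, $\tau_n(r)\to\tau(r)$ for each $r>0$.
For the same reason the stopping times $\tau(r-\eps)$ increase strictly to $\tau(r)$ as $\eps\downarrow0$. Hence $\tau(r)$ is predictable, and by quasi-left-continuity~\cite[Prop.~I.7]{bertoin}
\begin{equation}\label{eq:cont}
\xi\text{ is a.s.\ continuous at }\tau(r).
\end{equation}

\subsection{Integrated process error}\label{sec:integrated}
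Let $\sigma W$ be the Brownian part of $\xi$, with $\sigma\geq0$, and let $(T_m)$ enumerate its jump times. On an extension take a standard Brownian motion $W'$ and standard uniforms $\kappa_m$, independent of each other and of~$\ff$. The extension is filtered by $\xi$, $W'$ and the marks $\kappa_m$, each revealed at time~$T_m$. The limit process found in~\cite{JJM} is\footnote{In~\cite[\S2.3]{IT} the first term is printed with the variance $\sigma^2$ in place of $\sigma$. This is a misprint, as the computation of~\eqref{eq:exponent} shows. The examples there have $\sigma\in\{0,1\}$ and are not affected.}
\begin{equation}\label{eq:Delta}
\Delta_t:=\frac{\alpha\sigma}{\sqrt{12}}\int_0^tY_{s}\dd W'_s+\sum_{T_m\leq t}(\kappa_m-\tfrac12)(Y_{T_m}-Y_{T_m-})+\tfrac12(Y_t-1).
\end{equation}
The series converges because, given $\ff$, its terms are independent and centred with summable variances.

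It is convenient to write $Y=1+\int Y_-\dd\eta$. By It\^o's formula
\[
\eta_t=\alpha\xi_t+\tfrac12\alpha^2\sigma^2t+\sum_{T_m\leq t}(e^{\alpha J_m}-1-\alpha J_m),\qquad J_m:=\xi_{T_m}-\xi_{T_m-}.
\]
So $\eta$ is a L\'evy process with the same jump times as $\xi$, and it generates $\ff$ because $Y$ is its stochastic exponential. Define $\psi$ by $\e e^{\ii u\eta_t}=e^{t\psi(u)}$.
Now~\eqref{eq:Delta} reads
\begin{equation}\label{eq:zeta}
\Delta_t=\int_0^tY_{s-}\dd\zeta_s,\qquad \zeta_t:=\frac{\alpha\sigma}{\sqrt{12}}W'_t+\sum_{T_m\leq t}(\kappa_m-\tfrac12)(\eta_{T_m}-\eta_{T_m-})+\tfrac12\eta_t.
\end{equation}
In terms of the L\'evy--It\^o decomposition, $\zeta$ arises from $\eta$ by multiplying the jumps by the uniform marks, halving the drift and the compensator, and replacing $W$ by $W/2+W'/\sqrt{12}$. Hence $(\eta,\zeta)$ is a L\'evy process. Since $\int_0^1(u+yv)\dd y=u+v/2$ and $\int_0^1(u+yv)^2\dd y=(u+v/2)^2+v^2/12$, the L\'evy--Khintchine formula gives
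\begin{equation}\label{eq:exponent}
\e\exp(\ii u\eta_t+\ii v\zeta_t)=\exp\Big(t\int_0^1\psi(u+yv)\dd y\Big).
\end{equation}
The pre-limit counterparts of~\eqref{eq:zeta} are
\[
R^\n_t:=\int_0^tY_{s-}\dd\zeta^\n_s=\int_0^t\phi_n(s)\dd Y_s,\qquad \zeta^\n_t:=\int_0^t\phi_n(s)\dd\eta_s,\qquad \phi_n(s):=\lceil ns\rceil-ns.
\]

\subsection{Regularity assumptions}
The first assumption is the zooming-in condition of~\cite{ivanovs}, exactly as in~\cite{IT}: for some $a_n>0$ and some $\widehat\xi_1$ which is not identically zero,
\begin{equation}\label{eq:A1}\tag{A1}
a_n\xi_{1/n}\convd\widehat\xi_1\qquad\text{as }\R\ni n\to\infty.
\end{equation}
Then $(a_n\xi_{t/n})_{t\geq0}$ converges in law to a L\'evy process $\widehat\xi$, see~\cite[Cor.~VII.3.6]{JS}. We extend $\widehat\xi$ to a c\`adl\`ag process on $\R$ with stationary independent increments. It has the same law as $(-\widehat\xi_{(-t)-})_{t\in\R}$.

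Assumption (A2) of~\cite{IT} asks that the pair $(\tau(r),\xi_{\tau(r)})$ have a density for all small~$r$. We need only the first marginal:
\begin{equation}\label{eq:A2}\tag{A2$'$}
\tau(r)\text{ has a density for all sufficiently small }r>0.
\end{equation}
For $0<\eps<r$ and $S=\tau(r-\eps)$ the strong Markov property gives
\begin{equation}\label{eq:markov}
\tau(r)=S+\tau'(\eps/Y_S),
\end{equation}
where $\tau'$ is a copy of the process $\tau$ independent of~$\ff_S$. It follows that~\eqref{eq:A2} extends to all $r>0$. Indeed, if it holds below $q$ and $N$ is a Lebesgue null set, then $\p(\tau(r)\in N)\leq\p(\eps/Y_S\geq q)\to0$ as $\eps\downarrow0$.

\section{Approximation results}\label{sec:results}
\subsection{Error in the inverse}
We begin with a pathwise computation.
\begin{lemma}\label{lem:inverse}
For each $r>0$, almost surely,
\[
n(\tau(r)-\tau_n(r))=-\frac{R^\n_{\tau(r)}+\oh(1)}{Y_{\tau(r)}+\oh(1)}.
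\]
\end{lemma}
\begin{proof}
Integration by parts in each grid cell gives
\begin{equation}\label{eq:parts}
n(I_t-I^\n_t)=R^\n_t-\phi_n(t)(Y_t-Y_{[nt]/n}).
\end{equation}
Drop the argument~$r$. From $I_\tau=r=I^\n_{\tau_n}$ and~\eqref{eq:cont} we get
\[
n(\tau_n-\tau)(Y_\tau+\oh(1))=n\int_\tau^{\tau_n}Y_{[ns]/n}\dd s=n(I_\tau-I^\n_\tau)=R^\n_\tau+\oh(1).\qedhere
\]
\end{proof}

\subsection{Error in the pssMp}
With the convention $\xi_s=0$ for $s<0$, put
\[
Z^{n,r}_t:=a_n(\xi_{\tau(r)+t/n}-\xi_{\tau(r)}),\quad t\in\R,\qquad\qquad L(r):=-\Delta_{\tau(r)}/Y_{\tau(r)}.
\]
Let $U_1,U_2,\ldots$ be standard uniforms and $\widehat\xi^1,\widehat\xi^2,\ldots$ copies of $\widehat\xi$, all independent of each other and of $(\ff,W',(\kappa_m))$. The following is proved in \S\ref{sec:proof}.

\begin{theorem}\label{thm:joint}
Under \eqref{eq:A1} and~\eqref{eq:A2}, for all $0<r_1<\cdots<r_d$,
\[
\Big(R^\n_{\tau(r_j)},\{n\tau(r_j)\},Z^{n,r_j}\Big)_{j=1,\ldots,d}\stably\Big(\Delta_{\tau(r_j)},U_j,\widehat\xi^j\Big)_{j=1,\ldots,d}.
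\]
\end{theorem}

From it we obtain~\cite[Cor.~6]{IT}, with \eqref{eq:A2} in place of (A2).

\begin{theorem}\label{thm:main}
Under \eqref{eq:A1} and~\eqref{eq:A2}, for all $x>0$ and $0<t_1<\cdots<t_d$,
\[
\bigg(a_n\frac{X_{t_j}-X^\n_{t_j}}{X_{t_j}}\bigg)_{j=1,\ldots,d}\stably\Big(\widehat\xi^j_{L(t_jx^{-\alpha})+U_j}\Big)_{j=1,\ldots,d}.
\]
\end{theorem}
\begin{proof}
Let $r=t_jx^{-\alpha}$. We suppress $j$ and $r$, and all limits hold jointly in~$j$. Put $L_n:=n(\tau-\tau_n)$ and
\[
D_n:=n\tau-[n\tau_n]=L_n+\{\{n\tau\}-L_n\}.
\]
By~\eqref{eq:cont},
\[
a_n\frac{X_t-X^\n_t}{X_t}=a_n\big(1-\exp(\xi_{[n\tau_n]/n}-\xi_\tau)\big)=-Z^n_{-D_n}(1+\oh(1))\qquad\text{a.s.}
\]
Lemma~\ref{lem:inverse} and Theorem~\ref{thm:joint} give $(L_n,\{n\tau\},Z^n)\stably(L,U,\widehat\xi)$. Almost surely $U-L$ is not an integer, and $\widehat\xi$ is continuous at the independent time $-L-\{U-L\}$. So the last display converges stably to $-\widehat\xi_{-L-\{U-L\}}$. Finally, given $\ff$ and $\Delta$, the variables $\{U_j-L(r_j)\}$ and the processes $(-\widehat\xi^j_{(-t)-})_{t\in\R}$ have the same joint law as the $U_j$ and the~$\widehat\xi^j$.
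\end{proof}

\section{Proof of the joint convergence}\label{sec:proof}
As $\widehat\xi$ has no fixed discontinuities, it suffices to consider $Z^{n,r}$ and $\widehat\xi$ on $[-K,K]$ for an arbitrary integer $K\geq1$, which we now fix.

\subsection{The local variables}
For an integer $k$ and a continuous function $g$ on $D[-K,K]$ with $|g|\leq1$, let
\begin{equation}\label{eq:F}
F_n:=e^{2\pi\ii kn\tau(r)}g(Z^{n,r}),\qquad c:=\ind{k=0}\,\e g(\widehat\xi).
\end{equation}

\begin{lemma}\label{lem:local}
Assume \eqref{eq:A1} and~\eqref{eq:A2}, and let $S=\tau(r-\eps)$ with $0<\eps<r$. Then $\e[F_n\mid\ff_S]\to c$ in~$L^1$.
\end{lemma}
\begin{proof}
Write $\tau=\tau(r)$ and consider the stopping times
\[
\rho_n:=\inf\{t\geq S:\ I_t+2KY_t/n>r\}\in[S,\tau].
\]
Right-continuity gives $n(r-I_{\rho_n})\leq2KY_{\rho_n}$, so $\rho_n\to\tau$. Thus $\rho_n>S$ eventually, and then also $n(r-I_{\rho_n})\geq2KY_{\rho_n-}$. Since $r-I_{\rho_n}=\int_{\rho_n}^\tau Y_s\dd s$, we conclude from~\eqref{eq:cont} that
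\[
s_n:=n(\tau-\rho_n)\to2K\qquad\text{a.s.}
\]
The process $B^n:=a_n(\xi_{\rho_n+t/n}-\xi_{\rho_n})_{t\geq0}$ is independent of $\ff_{\rho_n}$ and converges in law to $(\widehat\xi_t)_{t\geq0}$. Once $s_n\geq K$ we have $Z^{n,r}=\theta(B^n,s_n)$, where $\theta(b,s):=(b_{s+t}-b_s)_{|t|\leq K}$. The map $\theta$ is continuous at $(b,2K)$ whenever the path $b$ is continuous at $K$, $2K$ and~$3K$. Therefore $\e g(\theta(B^n,2K))\to\e g(\widehat\xi)$ and, $2K$ being an integer,
\[
e^{2\pi\ii kn\tau}-e^{2\pi\ii kn\rho_n}\to0,\qquad g(Z^{n,r})-g(\theta(B^n,2K))\to0\qquad\text{in }L^1.
\]
Conditioning first on $\ff_{\rho_n}$, we find that up to terms vanishing in $L^1$
\[
\e[F_n\mid\ff_S]\approx\e[e^{2\pi\ii kn\rho_n}\mid\ff_S]\,\e g(\widehat\xi)\approx\e[e^{2\pi\ii kn\tau}\mid\ff_S]\,\e g(\widehat\xi).
\]
For $k=0$ the right-hand side is~$c$. For $k\neq0$ it tends to $0$ a.s.\ and boundedly by the Riemann--Lebesgue lemma, because~\eqref{eq:markov} shows that $\tau$ has a density given~$\ff_S$.
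\end{proof}

\subsection{An exponential martingale}
Let $u,v$ be real left-continuous step functions on $[0,\infty)$ with bounded support, and put
\[
h_n:=u+v\phi_n,\qquad G_n:=\exp\Big(\ii\int_0^\infty u\dd\eta+\ii\int_0^\infty v\dd\zeta^\n\Big)=\exp\Big(\ii\int_0^\infty h_n\dd\eta\Big).
\]
Define $G$ in the same way with $\zeta$ in place of~$\zeta^\n$. As $u,v$ vary, $\e G_n$ runs through the characteristic functions of the finite-dimensional laws of $(\eta,\zeta^\n)$. Since $h_n$ is deterministic and $\eta$ is a L\'evy process,
\begin{equation}\label{eq:M}
M^n_t:=\e[G_n\mid\ff_t]=\exp\Big(\ii\int_0^th_n\dd\eta+\int_t^\infty\psi(h_n(s))\dd s\Big).
\end{equation}

\begin{lemma}\label{lem:mart}
We have $\e G_n\to\e G$. Moreover, for $r>0$, $S=\tau(r-\eps)$ and $S'=\tau(r)+\eps$,
\[
\lim_{\eps\downarrow0}\,\sup_n\e|M^n_{S'}-M^n_S|=0.
\]
\end{lemma}
\begin{proof}
In each grid cell $\phi_n$ sweeps $[0,1)$ at constant speed. Hence, by~\eqref{eq:exponent},
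\[
\e G_n=M^n_0\to\exp\Big(\int_0^\infty\!\!\int_0^1\psi(u(s)+yv(s))\dd y\dd s\Big)=\e G.
\]
The exponent in~\eqref{eq:M} has non-positive real part and the $h_n$ are uniformly bounded, so
\[
|M^n_{S'}-M^n_S|\leq2\wedge\Big(\Big|\int_S^{S'}h_n\dd\eta\Big|+C(S'-S)\Big)
\]
with $C$ independent of~$n$. The predictable time $\tau(r)$ can be removed from the range of integration, since $\eta$ does not jump there. What is left of $(S,S']$ decreases to the empty set as $\eps\downarrow0$, and~\eqref{eq:dct} applies.
\end{proof}

\subsection{Asymptotic independence}
\begin{proof}[Proof of Theorem~\ref{thm:joint}]
For each $j$ let $F^j_n$ and $c_j$ be as in~\eqref{eq:F}, with $r=r_j$ and arbitrary $k_j,g_j$. We claim that
\begin{equation}\label{eq:product}
\e[G_nF^1_n\cdots F^d_n]\to\e[G]\,c_1\cdots c_d.
\end{equation}
We know that $\e G_n\to\e G$, so by telescoping it is enough to show, for each $j$, that
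\begin{equation}\label{eq:telescope}
\e[G_nF^1_n\cdots F^{j-1}_n(F^j_n-c_j)]\to0.
\end{equation}
Set $r_0=0$, take $0<\eps<r_j-r_{j-1}$, and let $S=\tau(r_j-\eps)$ and $S'=\tau(r_j)+\eps$. With probability tending to one, the product $F^1_n\cdots F^{j-1}_n$ equals the $\ff_S$-measurable variable
\[
A_n:=F^1_n\cdots F^{j-1}_n\,\ind{\tau(r_{j-1})+K/n\leq S}.
\]
For $n\geq K/\eps$ the variable $F^j_n$ is $\ff_{S'}$-measurable. By optional sampling we may then replace $G_n$ by $M^n_{S'}=(M^n_{S'}-M^n_S)+M^n_S$, which yields
\begin{equation}\label{eq:key}
\big|\e[G_nA_n(F^j_n-c_j)]\big|\leq2\,\e|M^n_{S'}-M^n_S|+\e\big|\e[F^j_n\mid\ff_S]-c_j\big|.
\end{equation}
Letting $n\to\infty$ and then $\eps\downarrow0$, we obtain~\eqref{eq:telescope} from Lemmas~\ref{lem:local} and~\ref{lem:mart}.

Put $V_n:=(\{n\tau(r_j)\},Z^{n,r_j})_{j\leq d}$ and $V:=(U_j,\widehat\xi^j)_{j\leq d}$. By~\eqref{eq:product}, for every finite set of times~$Q$,
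\begin{equation}\label{eq:fdd}
\big((\eta_t,\zeta^\n_t)_{t\in Q},V_n\big)\convd\big((\eta_t,\zeta_t)_{t\in Q},V\big).
\end{equation}
Indeed, \eqref{eq:product} gives convergence of the marginals, hence tightness, and its test functions determine the joint law. Here the fractional parts are viewed on the circle $\R/\mathbb Z$, which is harmless since $U_j\neq0$ a.s. As $Q$ is arbitrary and $\eta$ generates $\ff$, the convergence in~\eqref{eq:fdd} is stable.

It remains to pass from $\zeta^\n$ to $R^\n$. For $\tau=\tau(r_j)$ we have $R^\n_\tau=\int H\dd\zeta^\n$ and $\Delta_\tau=\int H\dd\zeta$, where $H_s:=Y_{s-}\ind{0<s\leq\tau}$. The predictable step processes
\[
H^p_s:=\sum_{l=0}^{p^2-1}Y_{l/p}\ind{l/p<\tau}\ind{l/p<s\leq(l+1)/p}
\]
converge pointwise to $H$, are bounded by $\sup_{t<s}Y_t$, and vanish after $\tau+1$. For fixed $p$ the integral $\int H^p\dd\zeta^\n$ is a finite sum of increments of $\zeta^\n$ with $\ff$-measurable coefficients. So it converges stably to $\int H^p\dd\zeta$, jointly in $j$ and with~$V_n$. By~\eqref{eq:dct}, as $p\to\infty$,
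\[
\int(H^p-H)\dd\zeta\cip0,\qquad\int(H^p-H)\dd\zeta^\n=\int(H^p-H)\phi_n\dd\eta\cip0\quad\text{uniformly in }n.
\]
The limits in $n$ and $p$ can therefore be interchanged, and the theorem follows.
\end{proof}

\section{Extensions and comments}\label{sec:comments}
\subsection{When the inverse has a density}
In~\cite{IT} the assumption (A2) is reduced to joint continuity of the density of $(I_t,Y_t)$, which is checked for the Bessel-3 process. Our assumption can be read off the L\'evy triplet. The proof uses the stratification method of~\cite{DLS}, and the device of moving a single jump time is taken from Nourdin and Simon~\cite{NS}. See also~\cite{BLM} for integrals over an infinite horizon.

\begin{proposition}\label{prop:density}
Assumption~\eqref{eq:A2} holds if and only if $\sigma>0$ or the L\'evy measure of $\xi$ is infinite.
\end{proposition}
\begin{proof}
If both conditions fail, then with positive probability $\xi_t=bt$ on $[0,1]$, where $b$ is the drift. So $\tau(r)$ has an atom for all small~$r$. For the converse fix $r>0$ and a Lebesgue null set $N$, and write $\tau=\tau(r)$.

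Suppose that $\sigma>0$. The process $\xi^\circ_s:=\xi_s-\sigma W_1(s\wedge1)$ is independent of $W_1$, and we condition on it. Then $\Phi(W_1,\tau)=r$, where
\[
\Phi(y,t):=\int_0^t\exp\big(\alpha\xi^\circ_s+\alpha\sigma y(s\wedge1)\big)\dd s.
\]
On a compact rectangle in $\R\times(0,\infty)$ the function $\Phi$ is Lipschitz in $t$, and $\partial_y\Phi$ is bounded below by a positive constant. On the part of $\{\Phi=r\}$ inside this rectangle, $y$ is therefore a Lipschitz function of~$t$. Hence $\tau\in N$ confines $W_1$ to a null set, and $\p(\tau\in N)=0$.

Suppose that the L\'evy measure is infinite. Let $T<T'$ be the times of the first two jumps exceeding $\delta$ in absolute value, with $\delta>0$ small, and let $J$ be the jump at~$T$. Condition on $J$ and on $\xi^\circ_s:=\xi_s-J\ind{s\geq T}$. Then $T$ is uniform on $(0,T')$. With $I^\circ_t:=\int_0^t\exp(\alpha\xi^\circ_s)\dd s$ we have
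\[
r=(1-e^{\alpha J})I^\circ_T+e^{\alpha J}I^\circ_\tau\qquad\text{on }\{T<\tau\}.
\]
Both $I^\circ$ and its inverse are locally Lipschitz, so on this event $T$ is a locally Lipschitz function of~$\tau$. Thus $\p(\tau\in N,\,T<\tau)=0$. Finally, $T\to0$ a.s.\ as $\delta\downarrow0$, whereas $\tau>0$.
\end{proof}

The excluded processes are compound Poisson with drift $b$, possibly without jumps. For them \eqref{eq:A1} forces $\widehat\xi_t=\gamma t$ with $\gamma=\lim a_nb/n\neq0$, and the conclusion of Theorem~\ref{thm:main} fails for small~$t$. Indeed, on the event that there is no jump in $[0,1]$, the scaled error is deterministic for large $n$, while $\gamma(L+U)$ is not. So, given~\eqref{eq:A1}, assumption~\eqref{eq:A2} is necessary and sufficient for the limit theorem to hold at all times.

In particular, \eqref{eq:A2} is automatic when $\widehat\xi_1$ is not constant. For example, let $X$ be a non-monotone strictly $\alpha$-stable L\'evy process $X^0$ conditioned to stay positive. By~\cite[Prop.~15]{IT}, assumption \eqref{eq:A1} holds with $a_n=n^{1/\alpha}$ and $\widehat\xi$ distributed as~$X^0$. Hence Theorem~\ref{thm:main} applies to every such process.

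\subsection{The functional form of the joint convergence}
The auxiliary result~\cite[Thm.~5]{IT} contains the whole process $\Delta^\n_t:=n(I_{[nt]/n}-I^\n_{[nt]/n})$ in place of the variables $R^\n_{\tau(r_j)}$. This version also follows. The last step in the proof of Theorem~\ref{thm:joint} works for deterministic times $t$ as well, and $\Delta^\n_t-R^\n_t=R^\n_{[nt]/n}-R^\n_t\cip0$ by~\eqref{eq:parts} and~\eqref{eq:dct}, since $\eta$ a.s.\ does not jump at~$t$. So the finite-dimensional marginals of $\Delta^\n$ converge stably, jointly with~$V_n$. The sequence $\Delta^\n$ is $J_1$-tight by~\cite{JJM}, and therefore $(\Delta^\n,V_n)\stably(\Delta,V)$ under \eqref{eq:A1} and~\eqref{eq:A2}.

\end{document}
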